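\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cone}{{\mathfrak C}}
\newcommand{\Lap}{\mathcal{L}}
\numberwithin{equation}{section}

\title[Vanishing near corners: a short proof]{A short proof that transmission eigenfunctions vanish near corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a convex polygon in $\R^2$ or a cuboid in $\R^3$, and let $(v,w)$ be a pair of interior transmission eigenfunctions for a potential that is nonzero at a vertex of $\Omega$. Bl{\aa}sten and Liu showed that $v$ vanishes at that vertex if it is a limit of Herglotz waves with bounded kernels. We prove this in half a page, by integrating $\Delta(w-v)$ against one harmonic exponential, rescaling, and applying dominated convergence. The proof is the same in both dimensions and works whenever $v$ has a limit at the vertex. Independently, we give an elementary proof of the accompanying lower bound for the far-field pattern, with a single exponential in place of a double one.
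\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^n$ be a bounded domain, $V\in L^\infty(\Omega)$ and $k>0$. Functions $v,w\in L^2(\Omega)$ are called \emph{(interior) transmission eigenfunctions} if
\begin{equation}\label{eq:itp}
\begin{cases}
(\Delta+k^2)v=0 \quad\text{in }\Omega,\\
(\Delta+k^2(1+V))w=0 \quad\text{in }\Omega,\\
w-v\in H^2_0(\Omega),\qquad \norm{v}_{L^2(\Omega)}=1.
\end{cases}
\end{equation}
This system arises when one asks whether a medium can be invisible to some incident wave; see the survey \cite{CV}. The boundary condition involves only the difference $w-v$. Nevertheless, Bl{\aa}sten and Liu \cite{BL} proved that $v$ itself vanishes at convex corners where $V\neq0$, provided that it can be suitably approximated by Herglotz waves. The purpose of this paper is to give a very short proof of their theorem.

The original proof goes through scattering theory. It rests on a lower bound for the far-field pattern, which in turn uses complex geometrical optics (CGO) solutions with $L^p$ remainders, propagation of smallness up to the boundary \cite{BLstab}, and the Laplace transform computations of \cite{BPS,PSV}. The addendum \cite{BLadd} gives a local argument for eigenfunctions that are $H^2$ near the corner, by appeal to another corner scattering lemma.

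The simplest earlier proof that we know is due to Bl{\aa}sten \cite{Bla}. It replaces CGO solutions by the planar harmonic function $\exp(-\sqrt{s(x_1+ix_2)})$, which allows it to treat non-convex corners and edges as well. This function is singular at the vertex, so Green's formula is justified by excising a disc. One then estimates a boundary integral, a tail and a H\"older remainder, and in three dimensions one reduces to the plane by a localized Fourier transform along an edge. For later developments see \cite{DCL,RX}, and see \cite{BP} for vanishing at convex corners under reduced smoothness assumptions.

In the setting of \cite{BL} all of these steps can be omitted. Put the vertex at the origin and let $\cone$ be the cone generated by $\Omega$. The function $f=\Delta(w-v)$ is orthogonal to every harmonic exponential, and one of these, $e^{-\rho\cdot x}$, decays throughout $\cone$. Hence
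\[
0=\tau^n\int_\Omega f(x)e^{-\tau\rho\cdot x}\,dx\;\longrightarrow\;-k^2V(0)v(0)\int_\cone e^{-\rho\cdot y}\,dy\qquad(\tau\to\infty).
\]
In coordinates along the edges, the last integral is a product of $n$ nonzero one-dimensional integrals. So $v(0)=0$.

Testing a corner with exponentials is an old idea. It appears in the work of Brown, Schreiber and Taylor on the Pompeiu problem \cite{BST}, in Ikehata's enclosure method for polygonal sources \cite{Ike}, and in corner scattering from \cite{BPS} onwards. What we add is the observation that, applied to $\Delta(w-v)$ on the whole of $\Omega$, it proves the theorem with no further machinery.

We also reprove, in a stronger form, the far-field bound that is the other main result of \cite{BL}. The two proofs are independent of each other.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:results} states the theorems. Sections~\ref{sec:aux} and~\ref{sec:ff} concern only the far-field bound. \emph{The complete proof of the vanishing theorem is Section~\ref{sec:vanishing}, which can be read directly after Section~\ref{sec:results}.} Section~\ref{sec:discussion} comments on the hypotheses.

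\section{Preliminaries}\label{sec:prelim}

Throughout, $n\in\{2,3\}$ and $k>0$ are fixed, $B_r=B(0,r)$, and the dot product on $\mathbb C^n$ is bilinear.

\subsection{Background assumptions}\label{sub:background}

The \emph{Herglotz wave} with kernel $g\in L^2(\Sph)$ is
\begin{equation}\label{eq:herglotz}
u^i(x)=\int_{\Sph}e^{ik\theta\cdot x}g(\theta)\,d\sigma(\theta).
\end{equation}
It is \emph{normalized} if $\norm{g}_{L^2(\Sph)}=1$.

The rest of this subsection is needed only for the far-field bound. As in \cite{BL}, we assume for that result that the scattering problem for the bounded, compactly supported potential $V$ is uniquely solvable, as it is when $\Im V\geq0$. Thus $u^i$ determines a unique $u^s\in H^2_{\rm loc}(\R^n)$ that satisfies the Sommerfeld radiation condition and
\begin{equation}\label{eq:scattered}
(\Delta+k^2(1+V))u^s=-k^2Vu^i\quad\text{in }\R^n.
\end{equation}
We use two standard consequences of the Lippmann--Schwinger equation; see \cite[Chapter 8]{CK}. First, for every ball $B$,
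\begin{equation}\label{eq:apriori}
\norm{u^s}_{H^2(B)}\leq C(V,k,B)\quad\text{for all normalized }u^i.
\end{equation}
Second, for every centre $z\in\R^n$, uniformly in $\theta\in\Sph$ as $r\to\infty$,
\begin{equation}\label{eq:farfield}
\begin{split}
r^{\frac{n-1}2}e^{-ikr}u^s(z+r\theta)&\to e^{ik\theta\cdot z}u^s_\infty(\theta),\\
r^{\frac{n-1}2}(\partial_r-ik)u^s(z+r\theta)&\to0.
\end{split}
\end{equation}
The function $u^s_\infty$ is the \emph{far-field pattern}.

\subsection{Admissible potentials}\label{sub:admissible}

\begin{definition}
A potential $V=\chi_\Omega\varphi$ is \emph{admissible} if $\Omega$ is a bounded open convex polygon ($n=2$) or cuboid ($n=3$), and $\varphi$ is H\"older continuous on $\overline\Omega$ with some exponent $\alpha\in(0,1]$.
\end{definition}

This includes all the potentials of \cite{BL}, where $\alpha>1/4$ is required for $n=3$.

We always translate the vertex $x_c$ under consideration to the origin. Let $e_1,\dots,e_n$ be the unit vectors along the edges leaving it. They are linearly independent, and $\Omega$ lies in the cone
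\[
\cone=\{t_1e_1+\dots+t_ne_n\mid t_1,\dots,t_n>0\}
\]
and coincides with it near $0$. Set
\[
Z=\{a+ib\mid a,b\in\Sph,\ a\cdot b=0,\ a\cdot e_j>0\text{ for all }j\}.
\]
This set is not empty, since $a$ may be taken in the direction of $e_1+\dots+e_n$. If $\rho=a+ib\in Z$, then $\rho\cdot\rho=0$, so $e^{-\rho\cdot x}$ is harmonic. Moreover, with $\delta=\min_j a\cdot e_j>0$,
\begin{equation}\label{eq:decay}
a\cdot x\geq\delta\abs{x}\quad\text{for }x\in\cone.
\end{equation}

\subsection{Function order}

A Herglotz wave has \emph{order} $N$ at $x_c$ if the first nonzero homogeneous term $P_N$ of its Taylor series there has degree $N$. The terms of degree $N-2$ in $\Delta u^i=-k^2u^i$ show that $P_N$ is harmonic. For homogeneous polynomials we write $\norm{P}=\int_{\Sph}\abs{P}\,d\sigma$.

\section{Statement of the main results}\label{sec:results}

The two theorems are numbered like their counterparts in \cite{BL}.

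\begin{theorem}\label{thm:lower}
Let $V=\chi_\Omega\varphi$ be admissible and satisfy the assumptions of Section~\ref{sub:background}. Let $x_c$ be a vertex with $\varphi(x_c)\neq0$, let $\mathcal N\in\N$, and put $\ell=2(\mathcal N+n+3)/\alpha$. There is $c=c(V,n,k,\mathcal N)\in(0,\infty)$ such that
\begin{equation}\label{eq:lower}
\norm{u^s_\infty}_{L^2(\Sph)}\geq\exp\big(-c\min(1,\norm{P_N})^{-\ell}\big)
\end{equation}
for every normalized Herglotz wave of order $N\leq\mathcal N$ at $x_c$.
\end{theorem}

\begin{theorem}\label{thm:vanishing}
Let $V=\chi_\Omega\varphi$ be admissible, let $x_c$ be a vertex with $\varphi(x_c)\neq0$, and let $v,w$ solve \eqref{eq:itp}. Assume one of the following:
\begin{enumerate}
\item[(a)] $v$ is the $L^2(\Omega)$-limit of Herglotz waves whose kernels are bounded in $L^2(\Sph)$;
\item[(b)] $v(x)$ has a finite limit as $x\to x_c$ in $\Omega$.
\end{enumerate}
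Then $v(x)\to0$ and $w(x)\to0$ as $x\to x_c$ in $\Omega$. In particular,
\begin{equation}\label{eq:average}
\lim_{r\to0}\frac1{m(B(x_c,r))}\int_{B(x_c,r)\cap\Omega}\abs{v(x)}\,dx=0,
\end{equation}
where $m$ denotes Lebesgue measure.
\end{theorem}

\begin{remark}
The vanishing theorem of \cite{BL} is the implication from (a) to \eqref{eq:average}. The far-field bound of \cite{BL} has $\mathcal S/\exp\exp(c\min(1,\norm{P_N})^{-\ell})$ on the right, with $\mathcal S=\mathcal S(V,k)\geq1$. It follows from \eqref{eq:lower} on replacing $c$ by $c+\ln\mathcal S$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

The three propositions in this section are used for Theorem~\ref{thm:lower} only. For a polynomial $P$ and $\rho\in Z$, write
\[
\Lap P(\rho)=\int_\cone P(x)e^{-\rho\cdot x}\,dx.
\]
The non-vanishing of this transform goes back to \cite{BPS,PSV}. For the orthant we prove it by letting $\rho$ become orthogonal to an edge; a limit of this kind also occurs in \cite{BLX}.

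\begin{proposition}\label{prop:laplace}
For every $N\geq0$ there are a finite set $Z_N\subset Z$ and a constant $C$ such that $\norm{P}\leq C\max_{\rho\in Z_N}\abs{\Lap P(\rho)}$ for all homogeneous harmonic polynomials $P$ of degree $N$.
\end{proposition}

\begin{proof}
These polynomials form a finite-dimensional space. It therefore suffices to show that for each $P\neq0$ there is $\rho\in Z$ with $\Lap P(\rho)\neq0$.

Let $n=2$. Rotate so that $\cone=\{\abs\theta<\omega/2\}$ in polar coordinates, where $0<\omega<\pi$. Write $P=r^N(c_+e^{iN\theta}+c_-e^{-iN\theta})$, with $c_-=0$ if $N=0$. For $\rho=(1,\pm i)$ we have $\rho\cdot x=re^{\pm i\theta}$. Integrating in $r$ and then in $\theta$ gives
\[
\Lap P(1,\pm i)=(N+1)!\,\Big(c_\pm\sin\omega+c_\mp\frac{\sin(N+1)\omega}{N+1}\Big).
\]
This settles $N=0$. For $N\geq1$ we have $\abs{\sin(N+1)\omega}<(N+1)\sin\omega$, so the two values vanish together only if $c_+=c_-=0$.

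Let $n=3$, and rotate so that $\cone=(0,\infty)^3$. Write $P=\sum_{j=0}^dx_3^jQ_j(x_1,x_2)$ with $Q_d\neq0$. The coefficient of $x_3^d$ in $\Delta P$ is $\Delta Q_d$, so $Q_d$ is harmonic, and it is homogeneous. Let $\Lap'$ and $Z'$ refer to the planar quadrant. By the case $n=2$, there is $a'+ib'\in Z'$ at which $\Lap'Q_d\neq0$. For $0<t<1$ the vector $\rho_t=(\sqrt{1-t^2}\,a'+ib',\,t)$ belongs to $Z$, and
\[
t^{d+1}\Lap P(\rho_t)=\sum_{j=0}^dj!\,t^{d-j}\,\Lap'Q_j\big(\sqrt{1-t^2}\,a'+ib'\big).
\]
As $t\to0$ this tends to $d!\,\Lap'Q_d(a'+ib')\neq0$.
\end{proof}

Next we estimate the scattered wave outside a ball by its far-field pattern. Separating low and high spherical harmonics is the usual method; see \cite{Isa,RS}.

\begin{proposition}\label{prop:near}
Let $\Omega\subset B(z,L)$ and $A=\{L<\abs{x-z}<L+1\}$. There is a constant $C$ such that, for all normalized $u^i$ and all $M\geq1$,
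\[
\norm{u^s}_{H^1(A)}\leq C\big(e^{CM^2}\sqrt\varepsilon+M^{-1}\big),\qquad\text{where }\varepsilon=\norm{u^s_\infty}_{L^2(\Sph)}.
\]
\end{proposition}

\begin{proof}
Let $(Y_j)$ be an orthonormal basis of spherical harmonics, with $-\Delta_{\mathbb S}Y_j=\lambda_jY_j$, and put
\[
y_j(r)=r^{\frac{n-1}2}\int_{\Sph}u^s(z+r\theta)\overline{Y_j(\theta)}\,d\sigma(\theta).
\]
For $r>L$ the Helmholtz equation gives $y_j''+k^2y_j=\mu_jr^{-2}y_j$, where $\mu_j=\lambda_j+(n-1)(n-3)/4$. So $E_j=\abs{y_j'}^2+k^2\abs{y_j}^2$ satisfies $\abs{E_j'}\leq\abs{\mu_j}k^{-1}r^{-2}E_j$. By \eqref{eq:farfield}, $E_j(r)\to2k^2\abs{\gamma_j}^2$ as $r\to\infty$, where the $\gamma_j$ are the coefficients of $e^{ik\theta\cdot z}u^s_\infty(\theta)$ and $\sum\abs{\gamma_j}^2=\varepsilon^2$. Gr\"onwall's inequality, applied from infinity, yields
\[
\abs{y_j(r)}^2\leq2e^{(\lambda_j+1)/(kL)}\abs{\gamma_j}^2,\qquad r>L.
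\]
We use this for $\lambda_j\leq M^2$ and bound the other modes by $\Delta_{\mathbb S}u^s$:
\[
\norm{u^s}^2_{L^2(A)}=\sum_j\int_L^{L+1}\abs{y_j}^2dr\leq2e^{(M^2+1)/(kL)}\varepsilon^2+M^{-4}\norm{\Delta_{\mathbb S}u^s}_{L^2(A)}^2.
\]
The last norm is bounded, by \eqref{eq:apriori}. The claim now follows from \eqref{eq:apriori} and the interpolation inequality $\norm{u^s}_{H^1(A)}^2\leq C\norm{u^s}_{L^2(A)}\norm{u^s}_{H^2(A)}$.
\end{proof}

The last ingredient is the classical Carleman estimate with a linear weight.

\begin{proposition}\label{prop:carleman}
Let $q\in L^\infty(\R^n)$ and $a\in\Sph$, and let $U\in H^2(\R^n)$ be supported in a ball of diameter $d$. For $t\geq d\norm{q}_\infty$,
\[
t\norm{e^{-ta\cdot x}U}_{L^2}\leq d\norm{e^{-ta\cdot x}(\Delta+q)U}_{L^2}.
\]
\end{proposition}

\begin{proof}
With $W=e^{-ta\cdot x}U$ we have $e^{-ta\cdot x}\Delta U=(\Delta+t^2+2ta\cdot\nabla)W$. The symbol of this operator has imaginary part $2ta\cdot\xi$. By Plancherel's theorem and Poincar\'e's inequality in the direction $a$,
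\[
d\norm{e^{-ta\cdot x}\Delta U}_{L^2}\geq2td\norm{a\cdot\nabla W}_{L^2}\geq2t\norm{W}_{L^2}.
\]
Finally, $d\norm{qW}_{L^2}\leq t\norm{W}_{L^2}$.
\end{proof}

\section{The lower bound for the far-field pattern}\label{sec:ff}

We test the equation with an exponential that decays at rate $\tau$, and use the Carleman estimate at rate $\tau/2$. The unused half of the decay supplies the factor $\tau^{-n/2}$ which makes $L^2$ estimates sufficient.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $x_c=0$, write $\varepsilon=\norm{u^s_\infty}_{L^2(\Sph)}$, and fix $\rho=a+ib\in Z_N$. Only finitely many pairs $(N,\rho)$ occur, so the constants below depend only on $V,n,k,\mathcal N$. They do not depend on $u^i$ or on the parameter $\tau\geq\tau_0$, where $\tau_0\geq1$ is large. Differentiating \eqref{eq:herglotz} and using Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\abs{u^i(x)}+\abs{P_N(x)}\leq C\abs{x}^N,\qquad\abs{u^i(x)-P_N(x)}\leq C\abs{x}^{N+1}.
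\end{equation}

\emph{Cutting off.} By \eqref{eq:decay}, $\abs{x}^2<2La\cdot x$ on $\Omega$ for a large fixed $L$. This says that $\Omega\subset B(La,L)$. Let $A$ be the shell of Proposition~\ref{prop:near} with $z=La$, and put $\eta=\norm{u^s}_{H^1(A)}$. Choose $\chi\in C_c^\infty(B(La,L+1/\tau))$ equal to $1$ on $B(La,L)$, with $\abs{\nabla\chi}\leq C\tau$ and $\abs{\Delta\chi}\leq C\tau^2$. By \eqref{eq:scattered}, $U=\chi u^s$ satisfies
\begin{equation}\label{eq:cutoff}
(\Delta+k^2(1+V))U=-k^2Vu^i+F,\qquad F=2\nabla\chi\cdot\nabla u^s+u^s\Delta\chi.
\end{equation}
Here $\norm{F}_{L^2}\leq C\tau^2\eta$, and $\tau a\cdot x\geq-1$ on the support of $F$.

\emph{The scattered wave near the vertex.} Proposition~\ref{prop:carleman} with $t=\tau/2$, together with \eqref{eq:decay} and \eqref{eq:taylor}, gives
\[
\norm{e^{-\tau a\cdot x/2}U}_{L^2}\leq C\tau^{-1}\big(\tau^{-N-n/2}+\tau^2\eta\big).
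\]
We have $U=u^s$ in $\Omega$ and $\norm{e^{-\tau a\cdot x/2}}_{L^2(\cone)}\leq C\tau^{-n/2}$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:us}
\int_\Omega e^{-\tau a\cdot x}\abs{u^s}\,dx\leq C\big(\tau^{-N-n-1}+\tau^2\eta\big).
\end{equation}

\emph{Testing.} Let $s=\sqrt{\tau^2+k^2}-\tau\in[0,k]$. The function $u_0=e^{-\tau\rho\cdot x}e^{-isb\cdot x}$ solves $(\Delta+k^2)u_0=0$ and has modulus $e^{-\tau a\cdot x}$. Since $U$ has compact support, $\int u_0(\Delta+k^2)U\,dx=0$. Hence \eqref{eq:cutoff} and \eqref{eq:us} give
\[
\abs{\int Vu^iu_0\,dx}=\abs{k^{-2}\int Fu_0\,dx-\int Vu^su_0\,dx}\leq C\big(\tau^{-N-n-1}+\tau^2\eta\big).
\]
On the other hand,
\[
\abs{V(x)u^i(x)e^{-isb\cdot x}-\varphi(0)P_N(x)}\leq C\abs{x}^{N+\alpha}\quad\text{for }x\in\cone.
\]
In $\Omega$ this follows from \eqref{eq:taylor} and H\"older continuity. In $\cone\setminus\Omega$ it holds because $V=0$ there and $\abs{x}$ is bounded below. Integrating against $e^{-\tau\rho\cdot x}$ and rescaling, we get
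\[
\abs{\int Vu^iu_0\,dx-\varphi(0)\tau^{-N-n}\Lap P_N(\rho)}\leq C\tau^{-N-n-\alpha}.
\]
As $\varphi(0)\neq0$, it follows that $\abs{\Lap P_N(\rho)}\leq C(\tau^{-\alpha}+\tau^{N+n+2}\eta)$.

\emph{Conclusion.} Apply Proposition~\ref{prop:near} with $M=\tau^{\mathcal N+n+3}$, so that $M^2=\tau^{\alpha\ell}$. Taking the maximum over $\rho\in Z_N$ and using Proposition~\ref{prop:laplace}, we obtain
\[
\norm{P_N}\leq C\big(\tau^{-\alpha}+\exp(C\tau^{\alpha\ell})\sqrt\varepsilon\big),\qquad\tau\geq\tau_0.
\]
Put $\kappa=\min(1,\norm{P_N})$ and $\tau=C_1\kappa^{-1/\alpha}$, where the constant $C_1\geq\tau_0$ is so large that $C\tau^{-\alpha}\leq\kappa/2$. Then
\[
\sqrt\varepsilon\geq\frac{\kappa}{2C}\exp\big(-CC_1^{\alpha\ell}\kappa^{-\ell}\big).
\]
Since $\kappa\geq\exp(-\kappa^{-\ell})$ and $\kappa^{-\ell}\geq1$, this implies \eqref{eq:lower}.
\end{proof}

\section{Vanishing of transmission eigenfunctions at corners}\label{sec:vanishing}

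\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Take $x_c=0$. We first check, as in \cite{BLadd}, that (a) makes $v$ a Herglotz wave. A subsequence of the kernels converges weakly in $L^2(\Sph)$, so the corresponding waves converge pointwise to a Herglotz wave. This wave equals $v$ in $\Omega$ and is continuous on $\R^n$. Thus (a) implies (b), and we may assume that $v(x)\to v_0$ as $x\to0$.

The function $u=w-v$ is an $H^2$-limit of functions in $C_c^\infty(\Omega)$. As $n\leq3$, it is also their uniform limit, and so $u(x)\to0$ as $x\to0$. Hence $w(x)\to v_0$, and by \eqref{eq:itp}
\[
f:=\Delta u=-k^2(u+\varphi w)\in L^2(\Omega)
\]
tends to $f_0=-k^2\varphi(0)v_0$. Choose $r>0$ so small that $\Omega\cap B_r=\cone\cap B_r$ and $f$ is bounded on this set.

Fix any $\rho\in Z$. Since $u\in H^2_0(\Omega)$ and $e^{-\tau\rho\cdot x}$ is harmonic, their pairing $\int_\Omega\Delta u\,e^{-\tau\rho\cdot x}dx$ is zero. Substituting $y=\tau x$ in $B_r$ and using \eqref{eq:decay} outside it, we get
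\[
0=\tau^n\int_\Omega f(x)e^{-\tau\rho\cdot x}\,dx=\int_{\cone\cap B_{\tau r}}f(y/\tau)e^{-\rho\cdot y}\,dy+O(\tau^ne^{-\delta r\tau}).
\]
The last integrand is bounded by $Ce^{-\delta\abs{y}}$. Letting $\tau\to\infty$ by dominated convergence, and then writing $y=t_1e_1+\dots+t_ne_n$, we find
\[
0=f_0\int_\cone e^{-\rho\cdot y}\,dy=f_0\,\frac{\abs{\det(e_1,\dots,e_n)}}{(\rho\cdot e_1)\cdots(\rho\cdot e_n)}.
\]
So $f_0=0$, and $v_0=0$ because $\varphi(0)\neq0$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof in Section~\ref{sec:vanishing} uses less than we assumed. It is enough that $\varphi$ be bounded and continuous at $x_c$. It is also enough that the bounded domain $\Omega$ lie in a cone spanned by $n$ independent vectors and coincide with it near the vertex, so tetrahedra and parallelepipeds are covered. The proof does not reach the non-convex corners treated in \cite{Bla}, and it says nothing about an eigenfunction that is known only to be in $L^2$.

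We included hypothesis (b) because (a) is too restrictive, as was pointed out in \cite{BLadd}. Indeed, under (a) the function $v$ is a nonzero Herglotz wave, and its scattered wave is the zero extension of $w-v$. By \cite{BPS,PSV}, or by Theorem~\ref{thm:lower}, this cannot happen under the assumptions of Section~\ref{sub:background}. Our proof of Theorem~\ref{thm:vanishing} makes no use of that fact.

Two replacements for (a) are proposed in \cite{BLadd}, and both imply (b). One is $H^2$-regularity near the vertex, for which this is the Sobolev embedding. The other asks for Herglotz waves $v_j$ with $\norm{v-v_j}_{L^2(\Omega)}<e^{-j}$ and kernels $g_j$ whose norms grow like a small power of $\ln j$. In that case, averaging $v_{j+1}-v_j$ over $\Omega\cap B(x,e^{-j/n})$ and bounding its gradient by \eqref{eq:herglotz} gives
\[
\sup_\Omega\abs{v_{j+1}-v_j}\leq Ce^{-j/2}+Ce^{-j/n}\norm{g_{j+1}-g_j}_{L^2(\Sph)}.
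\]
This is summable even for polynomially growing kernels, so $v\in C(\overline\Omega)$.

Finally, qualitative corner scattering is known in much greater generality than in Theorem~\ref{thm:lower}; see \cite{EH} and \cite{CV}. The point of that theorem is the estimate. One of the two exponentials of \cite{BL} disappears because we need $u^s$ to be small only outside a ball through the vertex, so smallness never has to be propagated to the faces of $\Omega$. We do not know whether the remaining exponential is necessary.

\end{document}
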